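# IMELL Cut Elimination, Counting Only Implications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Sacerdoti Coen implemented the good cut elimination strategy of the Exponential Substitution Calculus (ESC), a calculus of proof terms for IMELL, in time linear in the size of the input and in the number of all non-erasing steps. They asked whether the number of multiplicative steps, or just of the steps for linear implication, is a polynomial cost model. This number can be exponentially smaller.

We answer positively, and the overhead remains bi-linear. If a term $t$ reaches a cut-free term with $k$ implication steps, a memoizing machine computes a shared representation of the result in time $O(|t|\cdot(k+1))$. These representations can be compared up to $\alpha$-equivalence in deterministic polynomial time. The results cover open and untyped terms, with tensors.

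**Keywords.** Linear logic, cost models, abstract machines, grammar compression.

## 1 Introduction

In the $\lambda$-calculus, time can be measured by counting $\beta$-steps and charging nothing for substitutions. For leftmost evaluation, this is a theorem of Accattoli and Dal Lago [4]. We prove the corresponding theorem for intuitionistic multiplicative exponential linear logic (IMELL), where the role of $\beta$ is played by the cut elimination step for $\multimap$.

**Cost Models and Shared Results.** A count of steps is a *polynomial cost model* if a random access machine (RAM) can obtain the result in time polynomial in that count and in the size of the input. Results can be exponentially larger than both, so they have to be returned in shared form. The input is itself a small description of the result, hence one also requires, following [4], that equality of results be decidable in polynomial time on the shared forms.

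**The State of the Art.** Accattoli [1] introduced the ESC and its *good strategy*, whose total number of steps is a polynomial cost model. Accattoli and Sacerdoti Coen [5] lowered the overhead to bi-linear with their machine SESAME, and stopped counting erasures. To our knowledge, theirs is the best known bound.

Both papers ask whether it suffices to count the multiplicative steps, or only the $\multimap$ steps. The last section of [5] exhibits terms $\sigma_n$ of size $O(n)$ that take $\Omega(2^n)$ exponential steps and no multiplicative step. It also explains why the useful sharing of the $\lambda$-calculus does not help on them.

**The Obstacle.** It is tempting to evaluate each box once and reuse its value, as in call-by-need. In strong evaluation this is unsound. Opening a box may release irreducible left rules, which become part of the result and bind new variables. Two openings of the same box then return different values, possibly involving exponentially many different variables.

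**This Paper.** Let $t$ reach the cut-free term $s$ by a good evaluation with $k$ steps of kind $\multimap$, and let $N := |t|\cdot(k+1)$. We prove the following (Theorem 16).

- *Bi-linear overhead*: a shared representation of $s$ is computable in time $O(N)$. Exponential, axiom, and tensor steps all count zero.
- *Equality*: two such representations can be tested for $\alpha$-equivalence of the represented terms in deterministic polynomial time.
- *Explicit results*: $s$ itself is computable in time $O(N\cdot|s|)$, and also in time $O(N^3+|s|)$. Results of bounded size, such as Booleans, are thus obtained in bi-linear time.

For instance, $\sigma_n$ is normalized in time $O(n)$.

**Architecture of the Result.** We name each bound variable of the result by the position of its binder in the printed term. A simple evaluator prints the result in this format, and it enters function bodies exactly $k$ times. Its control flow never depends on positions. Therefore a box can be evaluated once, at a *symbolic* position, and later openings only *relocate* the outcome. The machine obtained in this way outputs a grammar with integer parameters. We compare such grammars by a periodicity argument over the polynomial ring $\mathbb Q[T]$.

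**Related Work.** The evaluator is a form of normalization by evaluation [6]. Memoization appears in one of Turner and Wadler's linear machines [13], and in bi-linear strong machines for $\lambda$-calculi [3, 7]. What we add is the relocation of memoized results. Equality of $\lambda$-terms with sub-term sharing is decidable in linear time [9], but that form of sharing is too weak here (see Sect. 3).

For grammars without parameters, equality is polynomial by Plandowski [12], and Lohrey and Natterer [11] recently placed it in NC. Like these algorithms, ours maintains a short list of comparisons between ever shorter factors. It also uses the familiar fact that every factor crosses a boundary inside some rule [8]. Discarding linearly dependent tests is the idea behind equivalence tests for weighted automata [14] and for branching programs with different variable orders [10]. We do not know of an earlier deterministic test for grammars with integer parameters.

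Proofs not given in the body are in the appendix.

## 2 The Exponential Substitution Calculus

We recall the calculus of [1], tensor included.

**Terms.** Variables $x,y,z$ are either multiplicative ($m,m'$) or exponential ($e,e'$).

$$
\begin{array}{lrcl}
\text{Values} & v &::=& x \mid \lambda x.t \mid\ !t \mid (t,s)\\
\text{Left rules} & \kappa &::=& [v\to x] \mid [m\rhd v,x] \mid [e?x] \mid [m⅋x,y]\\
\text{Terms} & t,s &::=& v \mid \kappa\, t
\end{array}
$$

The left rules are called *cut*, *subtraction*, *dereliction*, and *par*. They bind $x$ (and $y$) in the term that follows. In the last three, $m$ or $e$ is the *head*. Exponential values $v_{\mathsf e}$ are exponential variables and promotions $!t$, also called boxes. The other values are multiplicative, written $v_{\mathsf m}$. The size $|t|$ is the number of constructors. Terms are taken up to $\alpha$-equivalence, with bound names chosen so as to avoid capture.

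A term is *proper* if every multiplicative variable occurs exactly once in its scope and no promotion has a free multiplicative variable. Typed terms are proper, and reduction preserves properness [1].

**Contexts and Rules.** A context $C$ is a term with a hole in place of a sub-term. A hole standing for a value is only filled with values. A *left context* $L$ is a list of left rules followed by the hole, so every term splits uniquely as $L\langle v\rangle$. The following rules are closed under contexts.

$$
\begin{array}{lrcl}
\mathsf{axm}_1 & [v_{\mathsf m}\to m]C\langle m\rangle &\mapsto& C\langle v_{\mathsf m}\rangle\\
\mathsf{axm}_2 & [m'\to m]C\langle \kappa\, t\rangle &\mapsto& C\langle \kappa'\, t\rangle\\
\multimap & [\lambda y.L\langle v'\rangle\to m]C\langle [m\rhd v,x]t\rangle &\mapsto& C\langle [v\to y]L\langle [v'\to x]t\rangle\rangle\\
\otimes & [(L\langle v\rangle,L'\langle v'\rangle)\to m]C\langle [m⅋x,y]t\rangle &\mapsto& C\langle L\langle [v\to x]L'\langle [v'\to y]t\rangle\rangle\rangle\\
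\mathsf{axe}_1 & [v_{\mathsf e}\to e]C\langle e\rangle &\mapsto& [v_{\mathsf e}\to e]C\langle v_{\mathsf e}\rangle\\
\mathsf{axe}_2 & [e'\to e]C\langle [e?x]t\rangle &\mapsto& [e'\to e]C\langle [e'?x]t\rangle\\
! & [!L\langle v\rangle\to e]C\langle [e?x]t\rangle &\mapsto& [!L\langle v\rangle\to e]C\langle L\langle [v\to x]t\rangle\rangle\\
\mathsf w & [v_{\mathsf e}\to e]t &\mapsto& t\qquad\text{if } e\notin\mathsf{fv}(t)
\end{array}
$$

In $\mathsf{axm}_2$, $\kappa$ has head $m$, and $\kappa'$ is the same rule with head $m'$. The first four rules are the multiplicative ones.

The *position* of a $\mathsf w$ step is the context around the redex. For any other step, the displayed cut is the *acting cut*, and the position is the whole context around the sub-term plugged in $C$.

## 3 The Good Strategy

**Good Contexts.** Good contexts $G$ and their dominating variables $\mathsf{dv}(G)$ are defined together.

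$$
V ::= \langle\cdot\rangle \mid \lambda x.G \mid\ !G \mid (G,t)\mid (t,G)
\qquad\qquad
G ::= V \mid [m\rhd V,x]t \mid \kappa\, G
$$

In $\kappa\,G$, if $\kappa$ is a cut $[v\to x]$ then $x\notin\mathsf{dv}(G)$ is required. The dominating variables are as follows.

- $\mathsf{dv}(\langle\cdot\rangle)=\emptyset$ and $\mathsf{dv}(\lambda x.G)=\mathsf{dv}(G)\setminus\{x\}$.
- $\mathsf{dv}(!G)=\mathsf{dv}((G,t))=\mathsf{dv}((t,G))=\mathsf{dv}(G)$.
- $\mathsf{dv}([m\rhd V,x]t)=\{m\}\cup\mathsf{dv}(V)$.
- $\mathsf{dv}(\kappa\,G)=\mathsf{dv}(G)$ if $\kappa$ binds no variable of $\mathsf{dv}(G)$. Otherwise, remove the variables bound by $\kappa$ and add its head.

A step is *good*, written $\to_{\mathsf G}$, if its position is good. For an evaluation $\rho$, we write $|\rho|_\multimap$ and $|\rho|_{\neg\mathsf w}$ for its numbers of $\multimap$ steps and of non-$\mathsf w$ steps.

The bound that we improve is the following. It is proved in [5] for proper, clash-free terms without tensors, and the extension to tensors is outlined there. Our proofs do not use it.

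**Theorem 1** ([5]). *If $\rho: t\to_{\mathsf G}^* s$ with $s$ cut-free, then $s$ is computable from $t$ on RAMs in time $O(|t|\cdot(|\rho|_{\neg\mathsf w}+1))$.*

**An Explosion of Names.** Let $b_i :=\ ![e_i?m][e_i?m'](m,m')$ and, for $n\ge1$,

$$t_n := [b_0\to e_1]\cdots[b_{n-1}\to e_n][e_n?m]m .$$

This term has size $O(n)$ and takes no $\multimap$ step. Its normal form is a list of $2^n$ derelictions on $e_0$, followed by a complete binary tree of pairs whose leaves are the $2^n$ variables so bound. No two sub-trees are equal, so sharing sub-terms does not compress it.

## 4 A Reference Evaluator

This section replaces the strategy with a deterministic procedure. The procedure is inefficient, and serves to specify the machine.

**Codes.** We represent cut-free terms by words over $\mathbb Z$, with positions counted from $0$. The letters $-1,\dots,-8$ stand for the symbols $\lambda,\,!,\,\otimes,\,?,\,⅋,\,\rhd$ and for two *binder marks*, one for each kind of variable. We write $\circ_x$ for the mark of the kind of $x$. The free variables of the input are numbered $-9,-10,\dots$, with a common numbering when two inputs are compared.

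$$
\begin{array}{lll}
\ulcorner\lambda x.t\urcorner=\lambda\,\circ_x\ulcorner t\urcorner &
\ulcorner !t\urcorner=\ !\,\ulcorner t\urcorner &
\ulcorner (t,s)\urcorner=\otimes\,\ulcorner t\urcorner\ulcorner s\urcorner\\[2pt]
\ulcorner [e?x]t\urcorner=\ ?\,\ulcorner e\urcorner\circ_x\ulcorner t\urcorner &
\ulcorner [m⅋x,y]t\urcorner=⅋\,\ulcorner m\urcorner\circ_x\circ_y\ulcorner t\urcorner &
\ulcorner [m\rhd v,x]t\urcorner=\rhd\,\ulcorner m\urcorner\ulcorner v\urcorner\circ_x\ulcorner t\urcorner
\end{array}
$$

A variable occurrence is coded by one letter, its *address*. This is its number if it is free, and the position of its binder mark in the whole word otherwise. The code $\ulcorner s\urcorner$ has length $\Theta(|s|)$, and $s$ can be rebuilt from it in linear time. Two cut-free terms have the same code exactly when they are $\alpha$-equivalent.

**Ground Terms.** A *ground value* $w$ is either an address $a\in\mathbb Z$ or an expression $v\theta$, where $v$ is not a variable and $\theta$ substitutes ground values for all its free variables. Substitution also acts on the heads of left rules. *Ground terms* $u=t\theta$ are defined likewise.

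**The Evaluator.** The evaluator appends letters to an output tape. The instruction $\mathsf{bind}_x$ writes $\circ_x$ and returns the position at which it was written. The instruction $\mathsf{tick}$ increments a counter.

The call $\mathsf{run}(w)$ returns $w$. The call $\mathsf{run}(\kappa\,u)$ performs the action of $\kappa$ given below, substitutes the resulting values in $u$, and runs the term obtained. It fails if no line applies.

| Left rule | Action |
|---|---|
| $[w\to x]$ | $x:=w$ |
| $[w?x]$, $w$ a promotion | $x:=\mathsf{job}_1(w)$ |
| $[w⅋x,y]$, $w$ a pair | $x:=\mathsf{job}_1(w)$; $y:=\mathsf{job}_2(w)$ |
| $[\lambda y.u'\rhd w,x]$ | $\mathsf{tick}$; $x:=\mathsf{run}(u'\{w/y\})$ |
| $[a?x]$ | write $?,a$; $x:=\mathsf{bind}_x$ |
| $[a⅋x,y]$ | write $⅋,a$; $x:=\mathsf{bind}_x$; $y:=\mathsf{bind}_y$ |
| $[a\rhd w,x]$ | write $\rhd,a$; $\mathsf{print}(w)$; $x:=\mathsf{bind}_x$ |

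Jobs $1$ and $2$ open boxes and pairs: $\mathsf{job}_1(!u)$ calls $\mathsf{run}(u)$, and $\mathsf{job}_i((u_1,u_2))$ calls $\mathsf{run}(u_i)$. The call $\mathsf{print}(w)$ writes $w$ if it is an address, and otherwise calls $\mathsf{job}_0(w)$, defined as follows.

| $w$ | $\mathsf{job}_0(w)$ |
|---|---|
| $\lambda x.u$ | write $\lambda$; $a:=\mathsf{bind}_x$; $\mathsf{print}(\mathsf{run}(u\{a/x\}))$ |
| $!u$ | write $!$; $\mathsf{print}(\mathsf{job}_1(w))$ |
| $(u_1,u_2)$ | write $\otimes$; $\mathsf{print}(\mathsf{job}_1(w))$; $\mathsf{print}(\mathsf{job}_2(w))$ |

Finally, $\mathsf{nf}(u):=\mathsf{print}(\mathsf{run}(u))$. Termination always means termination without failure.

No clause tests the value of an address, and the current position is read only by $\mathsf{bind}$, which writes a letter. This gives the first lemma.

**Lemma 2** (Obliviousness).
1. Control: *two terminating calls that differ only in addresses and in the start position make the same number of nested calls.*
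2. Silence: *the result of a call that writes nothing does not depend on its start position.*

**Ticks Are Implication Steps.** Write $P\simeq Q$ if, from every start position, either neither program terminates or both do, with the same output, result, and number of ticks.

**Proposition 3** (One step). *Let $t$ be proper, let $t\to_{\mathsf G}t'$, and let $\theta$ map the free variables of $t$ to addresses. Then $\mathsf{nf}(t\theta)\simeq\mathsf{tick};\mathsf{nf}(t'\theta)$ if the step is of kind $\multimap$, and $\mathsf{nf}(t\theta)\simeq\mathsf{nf}(t'\theta)$ otherwise.*

Let $\theta_0$ send each free variable to its number. If $s$ is cut-free, then all heads met by $\mathsf{nf}(s\theta_0)$ are addresses, so it writes $\ulcorner s\urcorner$ without ticking. Induction on the evaluation now gives the following.

**Theorem 4** (Adequacy). *Let $t$ be proper and $\rho:t\to_{\mathsf G}^*s$ with $s$ cut-free. Started at position $0$, $\mathsf{nf}(t\theta_0)$ terminates, writes $\ulcorner s\urcorner$, and ticks $|\rho|_\multimap$ times.*

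## 5 Preliminaries on Shared Words

**Forms and Relocations.** Fix *parameters* $\xi_0,\xi_1,\dots$ An *assignment* $\pi$ gives each $\xi_j$ an integer value $\pi_j$. A *form* $\alpha$ is an integer $h$ or an expression $\xi_j+h$, and $\alpha[\pi]$ is its value under $\pi$.

A *relocation* $\mu$ is a substitution of forms for finitely many parameters. It turns $\pi$ into the assignment $\mu[\pi]$ that gives $\xi_j$ the value $\mu(\xi_j)[\pi]$. Application $\alpha\mu$ and composition $\mu\nu$ satisfy

$$(\alpha\mu)[\pi]=\alpha[\mu[\pi]],\qquad(\mu\nu)[\pi]=\mu[\nu[\pi]].$$

The *update* $\mu\{\xi_j\mapsto\alpha\}$ replaces the image of $\xi_j$ with $\alpha$.

**Definition 5** (Schemes). A *scheme* is a finite set of *frames*, one of which is the root. A frame is a list of *items*, each being a *letter* $\alpha$ or a *call* $(F',\nu)$ to a frame. The call graph is acyclic.

The word $W_F(\pi)$ of a frame $F$ is obtained by replacing each letter $\alpha$ with $\alpha[\pi]$ and each call $(F',\nu)$ with $W_{F'}(\nu[\pi])$. Its length $|F|$ does not depend on $\pi$. The scheme *generates* the word of its root under the zero assignment.

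Integers, forms, and relocations are given by a shared circuit. Its gates are integer constants, sums of two integers, the two constructors of forms, the identity relocation $\mathsf{id}$, application, composition, and update.

A scheme has *size at most $S$* if $S$ bounds the total number of frames, items, and gates, the absolute values of the constants, and the indices of the parameters. Its *dimension* $D$ is one plus the largest such index.

**Lemma 6** (Access). *In a scheme of size at most $S$, all gates can be evaluated with $O(S\cdot D)$ arithmetic operations. The integers obtained and the lengths of the frames have $O(S)$ bits. The length of the generated word, and its letter at any given position, are computable in polynomial time.*

## 6 The Relocating Machine

The machine executes the evaluator symbolically and outputs a scheme. We present it as a recursive program.

**Symbolic Values.** A *closure* $c$ is an allocated record with four components:

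- a non-variable value $v$;
- an environment $\eta_c$, mapping the free variables of $v$ to symbolic values;
- a *level* $k_c\in\mathbb N$;
- three initially empty *memo entries* $(c,0)$, $(c,1)$, $(c,2)$.

A *symbolic value* $A$ is a form or a pair $(c,\mu)$. Under an assignment, it denotes a ground value:

$$[\![\alpha]\!]\pi:=\alpha[\pi],\qquad [\![(c,\mu)]\!]\pi:=[\![c]\!](\mu[\pi]),\qquad [\![c]\!]\pi:=v\,([\![\eta_c]\!]\pi).$$

Here $[\![\eta_c]\!]\pi$ is the substitution $z\mapsto[\![\eta_c(z)]\!]\pi$. The definition is well-founded because $\eta_c$ only mentions older closures.

Symbolic values are relocated by $\alpha\cdot\nu:=\alpha\nu$ and $(c,\mu)\cdot\nu:=(c,\mu\nu)$, and environments are relocated pointwise. Thus $[\![A\cdot\nu]\!]\pi=[\![A]\!](\nu[\pi])$.

**Frames.** At any time, the machine is filling a *current frame* $F$. The frame has a level $k_F$, and its start position is represented by $\xi_{k_F}$. With $\ell$ the current length of $F$, we set

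$$\mathsf{here}:=\xi_{k_F}+\ell .$$

**Transitions.** The machine follows the clauses of Sect. 4, using a term $t$ and an environment $\eta$ in place of a ground term. Variables, including heads, are looked up in $\eta$. Forms are treated as addresses, and $(c,\mu)$ is treated according to the top constructor of the value of $c$. There are four changes.

1. *Allocation.* When $\mathsf{run}$ meets a non-variable value $v$ (as its final value, in a cut, or in a subtraction), it allocates a closure $c$ for $v$ and $\eta$, and uses $(c,\mathsf{id})$. The level $k_c$ is $k_F$ if $\ell=0$, and $k_F+1$ otherwise.

2. *Output.* Writing appends a letter to $F$. The instruction $\mathsf{bind}_x$ appends $\circ_x$ and returns the value that $\mathsf{here}$ had just before.

3. *$\beta$-transition.* Suppose that a subtraction has argument $A$ and head $(c,\mu)$, with $c$ a closure for $\lambda y.s$. The machine runs $s$ in the environment $(\eta_c\cdot\mu)[y\mapsto A]$, staying in the current frame.

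4. *Jobs.* On $\mathsf{job}_i((c,\mu))$, let $\nu:=\mu\{\xi_{k_c}\mapsto\mathsf{here}\}$.
   - If the entry $(c,i)$ is empty, the machine opens a new frame $F'$ of level $k_c$. In it, it executes the clause of $\mathsf{job}_i$ on $(c,\mathsf{id})$, using $\eta_c$ for the bodies of $c$. It stores $F'$ and the result $R$ in the entry, and resumes $F$.
   - The entry now holds some $(F',R)$. The machine appends the call $(F',\nu)$ to $F$, adds $|F'|$ to $\ell$, and returns $R\cdot\nu$. For $i=0$ there is no result.

On input $t$, the machine executes $\mathsf{print}(\mathsf{run}(t,\theta_0))$ in a root frame of level $0$. Only completed frames are called, so the call graph is acyclic.

**Example.** Consider the term $t_n$ of Sect. 3. Omitting empty frames and unused parameters, the machine builds the following frames, where $e_0$ stands for its address.

$$
\begin{array}{ll}
B_0(\xi)=\ ?\ e_0\ \circ_m\ ?\ e_0\ \circ_m & \quad B_{i+1}(\xi)=B_i(\xi)\ B_i(\xi+6\cdot2^i)\\
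P_0(\xi)=\otimes\ (\xi+2)\ (\xi+5) & \quad P_{i+1}(\xi)=\otimes\ P_i(\xi)\ P_i(\xi+6\cdot 2^i)
\end{array}
$$

The frame $B_i$ opens the box $b_i$, and $P_i$ prints the resulting pair. The generated word is $B_{n-1}(0)\,P_{n-1}(0)$.

## 7 Analysis of the Machine

**Invariants.** A machine state is *sound* if it has the following two properties.

- *Dependency*: for every closure $c$, $[\![c]\!]\pi$ depends only on the $\pi_j$ with $j<k_c$.
- *Memo*: if $(c,i)$ holds $(F',R)$ then, for every $\pi$, the call $\mathsf{job}_i([\![c]\!]\pi)$ started at position $\pi_{k_c}$ terminates, writes $W_{F'}(\pi)$, and returns $[\![R]\!]\pi$.

A symbolic value is *local* if its denotation depends only on the $\pi_j$ with $j<k_F$ and, when $\ell>0$, on $\pi_{k_F}$.

A *request* is an invocation of $\mathsf{run}$, $\mathsf{print}$, or $\mathsf{job}_i$ by the machine. Its *instance at $\pi$* is the corresponding evaluator call on the denotations of the arguments, started at position $\mathsf{here}[\pi]$.

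**Lemma 7** (Simulation). *Consider a request with local arguments, issued in a sound state. Suppose that one of its instances terminates with $K$ ticks.*
1. Progress: *the request returns after at most $K$ $\beta$-transitions, in a sound state, and its result (if any) is local.*
2. Uniformity: *for every $\pi$, the instance at $\pi$ terminates. It writes the word denoted under $\pi$ by the items appended to the current frame, and it returns the denotation of the result.*

**Implementation Theorem.** We apply Lemma 7 to the two initial requests at the zero assignment. Their instances terminate by Theorem 4.

**Theorem 8** (Implementation). *Let $t$ be proper and $\rho:t\to_{\mathsf G}^*s$ with $s$ cut-free. On input $t$, the machine halts after at most $|\rho|_\multimap$ $\beta$-transitions, and its scheme generates $\ulcorner s\urcorner$.*

### 7.1 Complexity Analysis

As in [5], operations on pointers take constant time. The machine never inspects a form or a relocation, and of a length it only needs to know whether it is zero. It therefore keeps one bit for each length, and performs every operation on these objects by adding a gate to the circuit.

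**Lemma 9** (Quantitative invariants). *Under the hypotheses of Theorem 8:*
1. No repetition: *each memo entry causes at most one frame to be opened.*
2. Levels: *every level is at most the number of frames, and at most the length of $\ulcorner s\urcorner$.*

By the first point, the machine traverses the input once, plus one sub-term of the input for each $\beta$-transition.

**Theorem 10** (Bi-linear overhead). *Under the hypotheses of Theorem 8, the machine runs on RAMs in time $O(|t|\cdot(|\rho|_\multimap+1))$. The same bound holds for the size of its scheme.*

## 8 Equality of Shared Results

This section is independent of linear logic. Consider two schemes of size at most $S$ and dimension at most $D$, and let $d:=D+1$. By Lemma 6, we may assume that their words have the same length.

Let $L_0\ge2$ be the least power of two that is at least this length. We pad both words with $2L_0$ zeros, using $O(S)$ new frames that double a word repeatedly. Call the padded words $f$ and $g$.

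**Windows Are Linear.** An *anchor* is a frame together with a boundary between two consecutive items of it. There are $O(S)$ anchors.

**Lemma 11** (Windows). *Fix $L\geq 1$. There is a sequence $U_A:\mathbb Z\to\mathbb Z^d$ for each anchor $A$ with the following property. Given an interval $[x,x+2L)$ of positions of $f$, one can compute in polynomial time an anchor $A$, an offset $0\le p<2L$, and a vector $a\in\mathbb Z^d$ such that*
$$f(x+i)=a\cdot U_A(p+i)\qquad(0\le i<2L).$$
*The same holds for $g$.*

The sequences $U_A$ only serve in proofs and are never computed.

**Selecting Comparisons.** Let $T$ be the shift operator on sequences. By Lemma 11, comparing a window of $f$ with one of $g$ amounts to a linear relation with coefficients $(T^pa,\,T^{p'}b)$. We want to keep a few relations that span all the others. The exponents can be exponentially large, so Gaussian elimination over $\mathbb Q(T)$ is not available. The next lemma only needs linear algebra over $\mathbb Q$.

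**Lemma 12** (Selection). *Let $r_x=(T^{p_x}a_x,\,T^{p'_x}b_x)\in\mathbb Q[T]^{2d}$ for $x$ in a finite set $X$, where $a_x,b_x\in\mathbb Z^d$ and all numbers are given in binary. One can compute in polynomial time a subset $Y\subseteq X$ with $|Y|=O(d^4)$ such that every $r_x$ is in the $\mathbb Q(T)$-span of $\{r_y\mid y\in Y\}$.*

**Halving.** An *$L$-test* is a set $X\subseteq[0,2(L_0-L)]$ of integers such that, if $f$ and $g$ agree on $[x,x+L)$ for every $x\in X$, then $f=g$.

Splitting every window in two would double the size of a test. Instead, we split only the selected windows. If these agree, then $f-g$ satisfies a short linear recurrence on each of the other windows, so checking its first half is enough.

**Lemma 13** (Halving). *Let $L\ge2$ be a power of two. From an $L$-test $X$, one can compute in polynomial time an $(L/2)$-test of size $|X|+O(S^2d^6)$.*

**Theorem 14** (Equality). *Whether two schemes generate the same word is decidable in deterministic time polynomial in their sizes.*

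*Proof.* The set $\{0\}$ is an $L_0$-test. Applying Lemma 13 for $\log_2L_0=O(S)$ rounds gives a $1$-test of size $O(S^3d^6)$. We compare the letters of $f$ and $g$ at these positions using Lemma 6. ∎

## 9 Unfolding and Full Cut Elimination

It remains to turn a scheme into an ordinary term. Here RAM words are assumed large enough to address the output.

**Proposition 15** (Unfolding). *Under the hypotheses of Theorem 8, let $N:=|t|\cdot(|\rho|_\multimap+1)$ and let $n$ be the length of $\ulcorner s\urcorner$. Then $\ulcorner s\urcorner$ is computable from the scheme of the machine in time $O(N\cdot\min(n,N^2)+n)$.*

We can now state the main result.

**Theorem 16** (Implication steps are a cost model with bi-linear overhead). *Let $t$ be a proper term, let $\rho:t\to_{\mathsf G}^*s$ with $s$ cut-free, and let $N:=|t|\cdot(|\rho|_\multimap+1)$.*
1. Shared result: *a scheme generating $\ulcorner s\urcorner$ is computable from $t$ on RAMs in time $O(N)$.*
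2. Explicit result: *$s$ is computable from $t$ in time $O(N\cdot|s|)$, and also in time $O(N^3+|s|)$.*
3. Equality: *if $t',\rho',s',N'$ satisfy the same hypotheses, then $s=_\alpha s'$ is decidable from the two schemes in deterministic time polynomial in $N+N'$.*

*In particular, the number of $\multimap$ steps of the good strategy is a polynomial cost model, and so is its number of multiplicative steps.*

*Proof.* Point 1 follows from Theorems 8 and 10. Point 2 follows from Point 1 and Proposition 15, since $\ulcorner s\urcorner$ has length $\Theta(|s|)$ and determines $s$ in linear time. For Point 3, $s=_\alpha s'$ holds exactly when $\ulcorner s\urcorner=\ulcorner s'\urcorner$, which Theorem 14 decides. Finally, every $\multimap$ step is multiplicative. ∎

## 10 What's Next

**Large Explicit Results.** The terms $t_n$ show that Theorem 16.1 cannot hold with an explicit output. The natural bound for an explicit output would be $O(N+|s|)$, and we do not reach it in general. Theorem 16.2 gives it when $|s|$ is bounded and when $|s|\ge N^3$. In between, Theorem 1 can be better, and running both algorithms in parallel achieves the smaller bound.

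**Faster Equality.** The polynomial in Theorem 14 has a high degree, which we have not tried to optimize. For $\lambda$-terms with sub-term sharing, the analogous test is linear [9]. We do not know how close to this one can get for IMELL.

# Proof Appendix

## A Proofs Omitted from Sect. 4 (A Reference Evaluator)

**Lemma 17** (Splitting). *If $L$ binds no free variable of $t$, then*
$$\mathsf{run}(L\langle[v\to x]t\rangle\theta)\ \simeq\ \big(w:=\mathsf{run}(L\langle v\rangle\theta);\ \mathsf{run}(t\,\theta[x\mapsto w])\big).$$

*Proof.* By induction on $L$. If $L$ is empty, both sides run $t\,\theta[x\mapsto v\theta]$. If $L=\kappa L'$, both sides first perform the action of $\kappa\theta$. This extends $\theta$ on variables that are not free in $t$, and the induction hypothesis applies. ∎

**Proof of Proposition 3.** Write $t=G\langle r\rangle$, where $G$ is the position of the step, and let $r'$ be the term that replaces $r$. Unless the step is of kind $\mathsf w$, let $[v_0\to z]$ be its acting cut. Let $\tau$ be $\mathsf{tick}$ for a $\multimap$ step, and the empty program otherwise.

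Consider any decomposition $G=G_1\langle H\rangle$. The context $H$ is good. Let $H'$ be $H$ without the acting cut if the step is multiplicative and $H$ contains that cut, and let $H':=H$ otherwise. In particular, $t'=G'\langle r'\rangle$. We prove by induction on $H$ that

$$\mathsf{nf}(H\langle r\rangle\theta)\simeq\tau;\mathsf{nf}(H'\langle r'\rangle\theta)$$

for every ground substitution $\theta$ of the variables in scope such that:

- (i) $\theta$ maps $\mathsf{dv}(H)$ to addresses;
- (ii) if there is an acting cut and it lies in $G_1$, then $\theta(z)=v_0\theta$.

The proposition is the case $H=G$.

*Base case, $H=\langle\cdot\rangle$.* There are five cases, by the kind of step.

- *Erasure.* Here $r=[v\to e]r'$ with $e\notin\mathsf{fv}(r')$, so $\mathsf{run}(r\theta)\simeq\mathsf{run}(r'\theta)$.
- *Axioms.* The term $r'$ is $r$ with one occurrence of $z$ replaced by $v_0$. By (ii), $r\theta=r'\theta$.
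- *Promotion.* Here $r=[z?x]s$ and $v_0=\ !L\langle v\rangle$. By (ii), $\mathsf{run}(r\theta)$ computes $w:=\mathsf{run}(L\langle v\rangle\theta)$ and then runs $s\,\theta[x\mapsto w]$. By Lemma 17, so does $\mathsf{run}(r'\theta)$.
- *Tensor.* As for promotion, applying Lemma 17 twice.
- *Implication.* Here $r=[z\rhd v,x]s$ and $v_0=\lambda y.L\langle v'\rangle$. By (ii), $\mathsf{run}(r\theta)$ ticks, computes $w:=\mathsf{run}(L\langle v'\rangle\,\theta[y\mapsto v\theta])$, and runs $s\,\theta[x\mapsto w]$. Since $r'=[v\to y]L\langle[v'\to x]s\rangle$, Lemma 17 shows that $\mathsf{run}(r'\theta)$ does the same without the tick.

*Inductive cases.* Extending $\theta$ on a variable bound in $H$ preserves (ii). Indeed, if the acting cut lies in $G_1$, such a variable is neither $z$ nor free in $v_0$.

- *$H=[v\to y]H_1$.* The left side continues with $\theta':=\theta[y\mapsto v\theta]$. Since $y\notin\mathsf{dv}(H_1)$, condition (i) holds for $H_1$ and $\theta'$. If this is the acting cut, $\theta'$ satisfies (ii) by definition. The right side also continues with $\theta'$, unless the cut has been removed. In that case, properness implies that $y$ is not free in $H_1\langle r'\rangle$, so $H_1\langle r'\rangle\theta=H_1\langle r'\rangle\theta'$. We conclude by the induction hypothesis.

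- *$H=\kappa H_1$, with $\kappa$ not a cut.* Both sides perform the action of $\kappa\theta$. If it terminates, both continue with the same extension of $\theta$. Suppose that $\kappa$ binds a variable of $\mathsf{dv}(H_1)$. Then its head is in $\mathsf{dv}(H)$, so it is mapped to an address, and the action yields addresses. The other variables of $\mathsf{dv}(H_1)$ are in $\mathsf{dv}(H)$. Hence (i) holds for $H_1$, and the induction hypothesis applies.

- *$H=[m\rhd V,x]s$.* By (i), $\theta(m)$ is an address. Both sides write $\rhd,\theta(m)$ and print the argument. On values $\mathsf{print}\simeq\mathsf{nf}$, so the induction hypothesis for $V$ applies. The two sides then continue with the same computation from the same position.

- *$H$ is $\lambda x.H_1$, $!H_1$, $(H_1,s)$, or $(s,H_1)$.* Both sides write the constructor and apply $\mathsf{nf}$ to each component. In the first case $x$ is mapped to an address. Hence (i) holds for $H_1$, and the induction hypothesis applies. ∎

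## B Proofs Omitted from Sect. 5 (Preliminaries on Shared Words)

**Proof of Lemma 6.** Represent a relocation by a table of $D$ forms. Each gate then costs $O(D)$ operations. A non-constant gate at most doubles the largest absolute value computed so far, so all values have $O(S)$ bits.

Lengths are computed bottom-up. They are bounded by the product of the numbers of items of the non-empty lists, hence by $2^S$.

To find a letter, descend from the root through the calls containing its position, updating the assignment at each call. There are at most $S$ calls on the way, so the entries of the assignment also have $O(S)$ bits. ∎

## C Proofs Omitted from Sect. 7 (Analysis of the Machine)

**Proof of Lemma 7.** Let the instance at $\pi^\circ$ terminate. We argue by induction on the number of calls that it makes.

*Executing a clause.* Suppose that the machine executes a clause in a frame $F$, with local arguments. Whether a denotation is an address, and its top constructor otherwise, do not depend on the assignment. So the evaluator selects the same clause at every $\pi$. We follow the instructions in order and maintain these facts:

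- the state is sound, and the symbolic values in use are local;
- for every $\pi$, the evaluator holds their denotations, has written the word denoted by the appended items, and is at position $\mathsf{here}[\pi]$.

Local values remain local as $F$ grows. We check each kind of instruction.

- *Output.* Writing preserves the facts. The instruction $\mathsf{bind}$ returns a form denoting the position of the mark. This form is local because $\ell>0$ afterwards.
- *Allocation.* The pair $(c,\mathsf{id})$ denotes $v([\![\eta]\!]\pi)$, which is the value used by the evaluator. It is local because the values of $\eta$ are. By the choice of $k_c$, this is precisely the dependency property for $c$.
- *$\beta$-transition.* The head $(c,\mu)$ denotes $(\lambda y.s)([\![\eta_c\cdot\mu]\!]\pi)$. Hence the instance of the request on $s$ is the call made by the evaluator. Each $\eta_c(z)\cdot\mu$ is local, since its denotation can be read off that of $(c,\mu)$ at an occurrence of $z$. The transition is matched by a tick.
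- *Nested requests.* Their instances are calls nested in the terminating one, so the induction hypothesis applies. The bounds on $\beta$-transitions add up.

This proves the lemma for $\mathsf{run}$ and $\mathsf{print}$.

*Jobs.* Consider $\mathsf{job}_i((c,\mu))$, and let $\nu=\mu\{\xi_{k_c}\mapsto\mathsf{here}\}$. For any $\pi$, set $\pi':=\nu[\pi]$. Then $\pi'_{k_c}=\mathsf{here}[\pi]$, and $[\![c]\!]\pi'=[\![c]\!](\mu[\pi])$ by the dependency property. Therefore:

$$\text{the instance at }\pi\text{ is }\mathsf{job}_i([\![c]\!]\pi')\text{ started at position }\pi'_{k_c}.\tag{$*$}$$

Suppose that the entry $(c,i)$ is empty. The machine executes the clause of $\mathsf{job}_i$ in a new frame $F'$ of level $k_c$, where initially $\mathsf{here}=\xi_{k_c}$. In this frame, $(c,\mathsf{id})$ and the values of $\eta_c$ are local by the dependency property.

By $(*)$, the evaluator's execution of this clause at the assignment $\nu[\pi^\circ]$ is the terminating instance. So the argument for clauses applies in $F'$, with $\nu[\pi^\circ]$ in place of $\pi^\circ$. It shows that the clause returns after at most $K$ $\beta$-transitions. Its conclusion holds at *every* assignment, and is the memo property for the new entry.

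Whether or not it was empty, the entry now holds some $(F',R)$ satisfying the memo property. By $(*)$, the instance at $\pi$ terminates and writes $W_{F'}(\nu[\pi])$, which is the word of the appended call. It returns $[\![R]\!](\nu[\pi])=[\![R\cdot\nu]\!]\pi$.

It remains to check locality. The returned ground value is determined by the denotation of $(c,\mu)$ and by $\mathsf{here}[\pi]$. If $|F'|=0$, the former suffices, by Lemma 2.2. If $|F'|>0$, then $\ell>0$ after the call. In both cases $R\cdot\nu$ is local. ∎

**Proof of Lemma 9.**

1. The proof of Lemma 7 associates each request with a call of the terminating computation $\mathsf{nf}(t\theta_0)$, and nested requests with nested calls. Suppose that $(c,i)$ opens two frames. The second is opened before the first is completed, since otherwise the entry would be full. We obtain two terminating calls $\mathsf{job}_i([\![c]\!]\pi)$ and $\mathsf{job}_i([\![c]\!]\pi')$, one strictly nested in the other. They differ only in addresses and start position, contradicting Lemma 2.1.

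2. The level of a closure exceeds that of the frame allocating it by at most one, and the frames of its jobs are opened later. This gives the first bound.

   For the second, define the *clock* as the sum of the current lengths of all open frames. When a frame is completed, its length is passed to the frame that requested it. So the clock never decreases, and it ends at the length of $\ulcorner s\urcorner$.

   By induction on the execution, a level is at most the clock at the time when its frame or closure is created. A new frame has the level of an existing closure. A new closure in $F$ has level $k_F+\min(\ell,1)$, and the clock has advanced by $\ell$ since $F$ was opened. ∎

**Proof of Theorem 10.** *Representation.* Terms are immutable syntax trees, and variable occurrences point to memory cells, one for each variable. A $\beta$-transition on $\lambda y.s$ copies this tree with fresh cells for all its variables, bound or free. It fills the cell of $y$ with the argument, and the cell of each free variable $z$ with $\eta_c(z)\cdot\mu$. Copying takes linear time, as in [2].

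Every copy is a sub-term of $t$ up to renaming. Therefore a $\beta$-transition costs $O(|t|)$. By Theorem 8, the input and all the copies have total size at most $N:=|t|\cdot(|\rho|_\multimap+1)$.

*Each node is run at most once.* Call a *block* the input, the body of a copied abstraction, or a body of any value within these (a pair has two bodies). Running a block visits its list of left rules and its final value, and allocates one closure for each non-variable value found there.

The input and the copied bodies are run once each. Any other block is a body of a value $v$ belonging to an enclosing block. By induction on nesting, at most one closure $c$ is allocated for $v$. The block is run only by one specific job of $c$, because $\beta$-transitions work on copies. By Lemma 9.1, it is run at most once.

*Total cost.* It follows that each cell is written at most once. Hence the cells implement all environments simultaneously, closures need not store them, and look-ups take constant time.

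There are $O(N)$ visits of nodes, $O(N)$ closures, and at most three executed jobs for each closure. Each visit or executed job issues $O(1)$ requests. Apart from copying and nested requests, a request takes constant time and creates $O(1)$ frames, items, and gates. The total time is thus $O(N)$.

Constants are bounded by $|t|+8$, and parameter indices by the number of frames (Lemma 9.2). So the scheme has size $O(N)$. ∎

## D Proofs Omitted from Sect. 8 (Equality of Shared Results)

**Proof of Lemma 11.** Let $\hat\pi:=(\pi_0,\dots,\pi_{D-1},1)\in\mathbb Z^d$. Forms and relocations are affine in $\pi$. By induction on the call graph, the $j$-th letter of $W_F(\pi)$ is therefore $\hat\pi\cdot U_F(j)$, for a vector $U_F(j)\in\mathbb Z^d$ independent of $\pi$. Set $U_F(j):=0$ outside $[0,|F|)$. If $A$ is the boundary at offset $q$ in $F$, define $U_A(j):=U_F(q-2L+j)$.

Given the interval, descend from the root as long as it lies within a single call. We reach a frame $F$ and an assignment $\pi$ such that the interval starts at some offset $o$ of $W_F(\pi)$ and lies within no call of $F$. It does not lie within a letter either, since $2L\ge2$.

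Hence $F$ has an anchor $A$ at an offset $q$ with $o<q<o+2L$. Take $p:=o-q+2L$ and $a:=\hat\pi$. The descent takes polynomial time, as in Lemma 6. ∎

**Proof of Lemma 12.** Call $p_x-p'_x$ the *shift* of $x$, and let $X_\sigma$ be the set of indices of shift $\sigma$. For each shift $\sigma$ that occurs, define the following.

- $Y_\sigma\subseteq X_\sigma$ has at most $2d$ elements, and its vectors $(a_y,b_y)$ span over $\mathbb Q$ all the $(a_x,b_x)$ with $x\in X_\sigma$.
- $E_\sigma\subseteq\mathbb Q^{2d}$ is the span of the vectors $(a_x,0)$ and $(0,b_x)$ with $x\in X_\sigma$.

Perform $d^2+1$ rounds. In each round, consider the shifts not chosen in earlier rounds. Choose greedily at most $2d$ of them, so that their spaces $E_\sigma$ have the same sum as those of all the shifts considered.

Let $Y$ be the union of the $Y_\sigma$ over all chosen shifts. Then $|Y|\le4d^2(d^2+1)$, and the computation only involves polynomially many rank computations over $\mathbb Q$.

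To prove the spanning property, it suffices to show that a vector of $\mathbb Q(T)^{2d}$ orthogonal to all $r_y$ with $y\in Y$ is orthogonal to every $r_x$. Clearing denominators, write this vector as $(P,Q)$ with $P,Q\in\mathbb Q[T]^d$.

*Chosen shifts.* For $x\in X_\sigma$ we have $r_x=T^{p'_x}(T^\sigma a_x,b_x)$. So $r_x$ is in the $\mathbb Q(T)$-span of the $r_y$ with $y\in Y_\sigma$. Thus, whenever $\sigma$ is chosen and $x\in X_\sigma$,

$$T^\sigma(P\cdot a_x)+Q\cdot b_x=0.\tag{$**$}$$

*Few chosen shifts are active.* Call a chosen shift $\sigma$ *active* if $(P,Q)$ is not orthogonal to $E_\sigma$. Then, for some $x\in X_\sigma$, one of $P\cdot a_x$ and $Q\cdot b_x$ is non-zero. By $(**)$ both are, and

$$\sigma=\deg(Q\cdot b_x)-\deg(P\cdot a_x).$$

The polynomials $P\cdot a$ with $a\in\mathbb Q^d$ form a $\mathbb Q$-vector space of dimension at most $d$. Polynomials of distinct degrees are independent, so the non-zero ones have at most $d$ distinct degrees. The same holds for $Q$. Hence at most $d^2$ shifts are active.

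*Unchosen shifts.* The $d^2+1$ rounds choose disjoint sets, so some round chooses no active shift. Then $(P,Q)$ is orthogonal to $E_\sigma$ for every shift considered in that round. These include all the shifts that are never chosen. For $x$ of such a shift, $P\cdot a_x=Q\cdot b_x=0$, so $(P,Q)$ is orthogonal to $r_x$. ∎

**Proof of Lemma 13.** For $x\in X$, the interval $[x,x+2L)$ lies within $[0,2L_0)$, hence within the padded words. Apply Lemma 11 to $f$ and to $g$, negating the vector obtained for $g$. This gives

$$f(x+i)-g(x+i)=a_x\cdot U_{A_x}(p_x+i)+b_x\cdot U'_{A'_x}(p'_x+i)\qquad(0\le i<2L).$$

*Construction.* Let $\delta:=\lfloor L/(4d)\rfloor$. Partition $X$ into classes according to

$$A_x,\quad A'_x,\quad\lfloor p_x/(\delta+1)\rfloor,\quad\lfloor p'_x/(\delta+1)\rfloor .$$

The last two numbers are less than $8d$, so there are $O(S^2d^2)$ classes. Within a class, translating the two sequences lets us assume $0\le p_x,p'_x\le\delta$.

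In each class, apply Lemma 12 to the rows $r_x:=(T^{p_x}a_x,\,T^{p'_x}b_x)$. Let $Y$ be the union of the selected sets, and define

$$X':=X\cup(Y+L/2)\cup(Y+L).$$

This set has size $|X|+O(S^2d^6)$. Its elements are at most $2(L_0-L)+L=2(L_0-L/2)$.

*Correctness.* Suppose that $f$ and $g$ agree on $[x,x+L/2)$ for all $x\in X'$. In particular, they agree on $[y,y+3L/2)$ for all $y\in Y$. Since $X$ is an $L$-test, it suffices to show that they agree on $[x,x+L)$ for each $x\in X$.

Fix such an $x$, and let $U:\mathbb Z\to\mathbb Z^{2d}$ be the pair of translated sequences of its class. Let $T$ act on sequences by $(Th)(i):=h(i+1)$. For $z$ in the class, define the sequence $h_z:=r_z\cdot U$. Then

$$h_z(i)=f(z+i)-g(z+i)\qquad(0\le i<2L).$$

Among the selected rows of the class, take a basis of their $\mathbb Q(T)$-span. It has at most $2d$ elements, and its span contains $r_x$. By Cramer's rule,

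$$\Delta\, r_x=\sum_y c_y\,r_y,$$

where $y$ ranges over the basis and $\Delta\ne0$. The polynomials $\Delta$ and $c_y$ are determinants of order at most $2d$ with entries of degree at most $\delta$. Their degrees are thus at most $2d\delta\le L/2$. (If the basis is empty, take $\Delta=1$.)

It follows that $\Delta h_x=\sum_yc_yh_y$. Each $h_y$ vanishes on $[0,3L/2)$, so

$$(\Delta h_x)(i)=0\qquad(0\le i<L).$$

We know that $h_x$ vanishes on $[0,L/2)$. Let $L/2\le j<L$, and assume that $h_x$ vanishes on $[0,j)$. Take $i:=j-\deg\Delta$, which lies in $[0,L)$. The last equation then says that $h_x(j)$ times the leading coefficient of $\Delta$ is zero. By induction on $j$, $h_x$ vanishes on $[0,L)$. ∎

## E Proofs Omitted from Sect. 9 (Unfolding and Full Cut Elimination)

**Proof of Proposition 15.** Every frame of the machine is reachable from the root, so all lengths are at most $n$. We first compute them, in time $O(N)$.

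The letters of $\ulcorner s\urcorner$ lie in $[-|t|-8,\,n)$. We may therefore compute all forms and assignments modulo $n+|t|+8$, so that every number fits in $O(1)$ words. By Lemma 9.2, the dimension is $D=O(\min(n,N))$. Evaluating the gates takes time $O(N\cdot D)$.

*Short frames.* Let $B:=\min(n,N^2)$, and call a frame *short* if its length is at most $B$. For each short frame $F$, compute bottom-up the list of $|F|$ forms whose values under $\pi$ spell $W_F(\pi)$. A call $(F',\nu)$ contributes the list of $F'$ with $\nu$ applied, at constant cost for each entry. The total time is $O(N\cdot B)$. If the root is short, we are done.

*Long frames.* Otherwise $B=N^2$. Expand the root top-down with explicit assignments, stopping at short frames. Each item visited costs $O(D)=O(N)$. A call to a short frame additionally costs its length, for a total of $O(n)$.

By acyclicity, different occurrences of one frame in the expansion cover disjoint intervals of the word. Hence a long frame occurs at most $n/B$ times. The scheme has $O(N)$ items, so visiting them costs $O(N\cdot N\cdot n/B)=O(n)$.

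The total time is $O(N\cdot B+n)$. ∎
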